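\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\usepackage{tikz}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S^{n-1}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\X}{\mathcal X}
\newcommand{\B}{\mathcal B}
\newcommand{\Nz}{\mathcal N_0}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{The critical curve for Nakao's problem\\ in two and higher space dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Nakao's problem asks for the critical curve of a system in which a semilinear damped wave equation is coupled to a semilinear wave equation in $\R^n$. Georgiev and Kita recently found this curve for $n=3$. We find it for $n=2$ and for every $n\ge4$. For $n\le5$ we decide between blow-up and small-data global existence for all exponents $p,q>1$, without any symmetry assumption. For $n\ge6$ the blow-up result holds for general data, and its sharpness is proved with radial data. The curve itself belongs to the blow-up region for $n=2,3$, but to the global-existence region for $n\ge5$. For $n=4$ it is divided between the two. The existence proof uses norms in which the time integration is performed first.
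\end{abstract}

\section{Introduction}

We consider real-valued solutions of the Cauchy problem
\begin{equation}\label{eq:N}
\left\{\begin{aligned}
&\partial_t^2u-\Delta u+\partial_tu=|v|^p,&&t>0,\ x\in\R^n,\\
&\partial_t^2v-\Delta v=|u|^q,&&t>0,\ x\in\R^n,\\
&(u,\partial_tu,v,\partial_tv)(0,x)=(u_0,u_1,v_0,v_1)(x),
\end{aligned}\right.
\end{equation}
with $n\ge2$ and $p,q>1$. \emph{Nakao's problem} is to find the curve in the $(p,q)$-plane that separates small-data global existence from blow-up.

Two neighbouring systems serve as a guide. When both equations are damped, the threshold is the same as for two heat equations \cite{EH,SW}, namely
\[
\frac{\max\{p,q\}+1}{pq-1}=\frac n2 .
\]
When neither is damped, the relevant curve \cite{DGM} is
\[
\frac{\max\{p+2+q^{-1},\,q+2+p^{-1}\}}{pq-1}=\frac{n-1}2 .
\]
For both systems, blow-up also occurs on the curve itself \cite{SW,KTW}.

For \eqref{eq:N}, the results of Wakasugi \cite{Wak}, Chen and Reissig \cite{CR}, and Kita and Kusaba \cite{KK} give blow-up for suitable data when
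\[
\max\left\{\frac{\max\{p,q\}+1}{pq-1}-\frac n2,\ \frac{q+2}{pq-1}-(n-1),\ \frac{2p+1}{pq-1}-n,\ \frac{2+p^{-1}}{pq-1}-\frac{n-1}2\right\}>0 .
\]
For $n=1$ this covers all exponents, and the sharp lifespan is known \cite{Chen1}. The first global solutions were constructed by Georgiev and Kita \cite{GK1}, for $n=3$ and
\[
q>\max\left\{\frac{4p+2}{p^2},\ 1+\frac5{3p}\right\}.
\]
In the sequel \cite{GK2} they settled the three-dimensional problem, including blow-up on the curve. In two dimensions, Chen \cite{Chen2} proved global existence for $q>2$ and $p>\max\{3,2+4/q\}$. The known blow-up range there is $q<\max\{3/(p-1),(5p+2)/p^2,1+2/p\}$, so a wide gap remained. For $n\ge4$ we know of no earlier global existence result.

This paper determines the curve in the remaining dimensions. The guiding observation is that the diffusive component responds mainly to $\int_0^\infty|v(t,x)|^p\dd t$, which acts on it like an initial datum. We therefore take norms in $t$ first, for fixed $x$ or fixed $|x|$, and measure their decay in space. This replaces the parabolic and light-cone weights of \cite{GK1,GK2} by a single spatial weight. Norms with this order of integration were used for the wave equation by Beceanu and Goldberg \cite{BG}.

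In dimensions $n\ge4$ there are two further difficulties. The fundamental solution is no longer a positive measure, and the nonlinearities have little smoothness. We work with the kernel of the propagator on each spherical harmonic, as Lindblad and Sogge \cite{LS} did for the scalar equation. A cancellation in this kernel gives global solutions on the critical curve.

\subsection{Notation and main results}

We write $\la\xi\ra=1+|\xi|$ and
\[
d=\frac{n-1}2,\qquad \sigma=\frac{2(p+1)}{pq-1},\qquad \theta_*=\min\left\{d,\ \frac np,\ n-1-\frac1p\right\}.
\]
The last entry of the minimum matters only for $n=2$. The critical curve is $q=q_n(p)$, where
\begin{align*}
q_2(p)&=\max\left\{\frac4{p-1},\ \frac{6p+4}{p^2},\ 1+\frac3p\right\},\\
q_n(p)&=\max\left\{\frac{(n+3)p+4}{(n-1)p^2},\ \frac{2p+n+2}{np}\right\}\qquad(n\ge3).
\end{align*}
The following equivalences also hold with equalities in place of the inequalities:
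\begin{equation}\label{eq:equiv}
\begin{aligned}
q>q_2(p)&\iff\theta_*(pq-2)>2+2/p,\\
q>q_n(p)&\iff\theta_*(pq-1)>2+2/p\iff\sigma<\min\{dp,n\}\qquad(n\ge3).
\end{aligned}
\end{equation}
Define the following subset of $(1,\infty)^2$:
\[
\B_n=\begin{cases}
\{q\le q_n(p)\},&n=2,3,\\
\{q<q_4(p)\}\cup\{q=q_4(p),\ 8/3\le p<3\},&n=4,\\
\{q<q_n(p)\},&n\ge5.
\end{cases}
\]
For $n\ge4$, a pair lies in $\B_n$ exactly when $\sigma>dp$ or $\sigma\ge n$. We also record that
\begin{equation}\label{eq:pq}
q\le q_n(p)\quad\Longrightarrow\quad pq<1+\frac4d=\frac{n+7}{n-1}\qquad(n\ge3).
\end{equation}
This is clear if $\sigma\ge dp$. If $\sigma\ge n$, then $q>1$ forces $p<(n+2)/(n-2)$, so $pq-1<4/(n-2)\le4/d$.

A \emph{global weak solution} is a pair $u\in L^q_{\rm loc}$, $v\in L^p_{\rm loc}$ on $[0,\infty)\times\R^n$ that satisfies \eqref{eq:N}, with its initial conditions, in the sense of distributions. For smooth data put
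\[
\Nz=\sum_{|\beta|\le n+2}\bigl\|\la x\ra^{2n+2}\partial^\beta(u_0,u_1,v_0,v_1)\bigr\|_{L^\infty}.
\]

\begin{theorem}\label{thm:GE}
Let $n\ge2$, $p,q>1$ and $(p,q)\notin\B_n$. Assume one of the following:
\begin{itemize}
\item[\rm(I)] $\min\{p,q\}>(n-3)/2$, which is automatic for $n\le5$;
\item[\rm(II)] $n\ge6$, the data are radial, and $pq<(n+5)/(n-3)$.
\end{itemize}
If $\Nz$ is sufficiently small, then \eqref{eq:N} has a global weak solution. If the data are supported in $|x|\le R_0$, the solution can be taken with support in $|x|\le t+R_0$. In case {\rm(I)} it is bounded by $C\Nz$ and is the only locally bounded weak solution.
\end{theorem}

\begin{theorem}\label{thm:BU}
Let $n\ge2$ and $(p,q)\in\B_n$. Let the data be smooth and supported in $|x|\le R_0$, with
\[
\int(u_0+u_1)\dd x\ge0,\qquad\int v_1\dd x>0 .
\]
Then \eqref{eq:N} has no global weak solution supported in $|x|\le t+R_0$.
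\end{theorem}

\begin{corollary}
Let $2\le n\le5$ and $p,q>1$. All sufficiently small data in $C_c^\infty$ give global solutions, with the support property above, if and only if $(p,q)\notin\B_n$. For $n\ge6$ the same holds for radial data in the range $pq<(n+5)/(n-3)$. By \eqref{eq:pq}, this open range contains $\B_n$ and the whole critical curve.
\end{corollary}

\begin{remark}\rm
For $n=3$ the set $\B_3$ is the one found in \cite{GK2}, where rougher data are allowed and pointwise decay is obtained. We include this dimension because our proofs cover it at little extra cost. The only gain there is that integral sign conditions replace the pointwise positivity of the data.
\end{remark}

\begin{remark}\rm
On the arc $\sigma=dp<n$, the free wave supplies $u$ with an effective datum of size $|x|^{-\sigma}$. This is the self-similar rate, at which small data for the semilinear heat equation are still global \cite{LN}. The outcome then depends on the waves emitted from the region $|x|\lesssim\sqrt t$. For $n=3$ their contributions diverge logarithmically \cite{GK2}. For $n\ge4$ a slowly varying source radiates less, and the divergence disappears; see Proposition~\ref{prop:high}(b).
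\end{remark}

\begin{remark}\rm
For $n\ge6$ the result is not a complete classification. We do not prove global existence for non-radial data when $\min\{p,q\}\le(n-3)/2$, nor for radial data when in addition $pq\ge(n+5)/(n-3)$. We do not claim uniqueness in case (II).
\end{remark}

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[x=1.8cm,y=1.05cm]
\draw[->](1,1)--(6.3,1)node[right]{$p$};
\draw[->](1,1)--(1,5.3)node[above]{$q$};
\foreach\k in{1,...,6}\node[below]at(\k,1){$\k$};
\foreach\k in{2,...,5}\node[left]at(1,\k){$\k$};
\draw[thick]plot[domain=1.8:2](\x,{4/(\x-1)})--plot[domain=2:4](\x,{(6*\x+4)/(\x*\x)})--plot[domain=4:6](\x,{1+3/\x});
\draw[thick]plot[domain=1:3,samples=60](\x,{(3*\x+2)/(\x*\x)})--plot[domain=3:5](\x,{(2*\x+5)/(3*\x)});
\draw[thick,dashed]plot[domain=1:2.667,samples=60](\x,{(7*\x+4)/(3*\x*\x)});
\draw[thick]plot[domain=2.667:3](\x,{(\x+3)/(2*\x)});
\draw[thick,dashed]plot[domain=1:2.414,samples=60](\x,{(2*\x+1)/(\x*\x)});
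\node at(3.3,2.7){$n=2$};
\node at(2.5,1.9){$n=3$};
\end{tikzpicture}
\caption{The critical curves for $n=2,3,4,5$, from top to bottom. Blow-up occurs on the solid arcs, and small solutions are global on the dashed arcs.}
\end{figure}

Section~\ref{sec:pre} collects facts about the two propagators, and Section~\ref{sec:lin} proves the linear estimates. Theorems~\ref{thm:GE} and~\ref{thm:BU} are proved in Sections~\ref{sec:GE} and~\ref{sec:BU}.

\section{Preliminaries}\label{sec:pre}

Every function of $(t,x)$ is extended by zero to $t<0$. Fix a smooth nonincreasing function $\chi$ with $\chi=1$ on $[0,1/2]$ and $\chi=0$ on $[1,\infty)$. Let $W(t)=\sin(t|\nabla|)/|\nabla|$, and let $D(t)$ be the corresponding propagator of the damped equation. Put
\[
E_wF(t)=\int_0^\infty w(\tau)W(\tau)F(t-\tau)\dd\tau,\qquad L_W=E_1,\qquad L_DG(t)=\int_0^\infty D(\tau)G(t-\tau)\dd\tau .
\]
We call $w$ a \emph{damping weight} if $|w|+|w'|\le Ce^{-c\tau}$, with fixed $C,c>0$.

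For $t\ge0$ set
\[
\phi=\chi(t)(u_0+tu_1),\quad\psi=\chi(t)(v_0+tv_1),\quad f=-(\partial_t^2-\Delta+\partial_t)\phi,\quad g=-(\partial_t^2-\Delta)\psi .
\]
These four functions vanish for $t\ge1$. In $t>0$ their derivatives up to order $n$ are $O(\Nz\la x\ra^{-2n-2})$. Weak solutions of \eqref{eq:N} are the fixed points of
\begin{equation}\label{eq:T}
\mathcal T(u,v)=\bigl(\phi+L_D[f+|v|^p],\ \psi+L_W[g+|u|^q]\bigr).
\end{equation}

Let $\varpi_{b,a}(r)=r^{-b}$ for $r\le1$ and $\varpi_{b,a}(r)=r^{-a}$ for $r\ge1$. We shall use the standard bound
\begin{equation}\label{eq:conv}
\int_{\R^n}\la x-y\ra^{\rho-n}\varpi_{b,a}(|y|)\dd y\lesssim\la x\ra^{\rho-a}\qquad(b<n,\ 0<\rho<a<n).
\end{equation}

\subsection{Splitting of the damped propagator}

The next lemma is a variant of the decompositions in \cite{Nis,Nar}.

\begin{lemma}\label{lem:split}
We have $L_DG=H*G+L_{\rm loc}G$, where $*$ is convolution in $(t,x)$. The kernel $H$ is smooth, is radial in $x$, vanishes for $t\le1$, and satisfies
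\begin{equation}\label{eq:H}
|\partial_t^i\partial_x^\beta H|\le C_\beta\la t+|x|^2\ra^{-n/2-i}\qquad(i=0,1).
\end{equation}
The operator $L_{\rm loc}$ is an integral, with respect to a finite measure, of operators $G\mapsto(E_wG)(\cdot-t_0)$ with $t_0\ge0$ and damping weights $w$.
\end{lemma}

\begin{proof}
Let $y=\frac12\sqrt{t^2-\tau^2}$ and $\mathcal I_j=y^{-j}I_j(y)$, where $I_j$ is the modified Bessel function. Then $\partial_\tau\mathcal I_j=-\frac\tau4\mathcal I_{j+1}$ and $\partial_t\mathcal I_j=\frac t4\mathcal I_{j+1}$. Integrating by parts in the classical formula $D(t)=e^{-t/2}\int_0^t\mathcal I_0\cos(\tau|\nabla|)\dd\tau$ gives
\[
D(t)=e^{-t/2}W(t)+\int_0^t\Lambda(t,\tau)\,\tau W(\tau)\dd\tau,\qquad\Lambda=\tfrac14e^{-t/2}\mathcal I_1 .
\]
Put $\Lambda_1=(1-\chi(t/2))\chi(2|\tau|/t)\Lambda$, and let $H(t)$ be the kernel of $\int_0^\infty\Lambda_1\tau W(\tau)\dd\tau$.

For $t\ge1$ and $|\tau|\le t/2$, the relations $I_j(y)=(2\pi y)^{-1/2}e^y(1+O(1/y))$ and $y-t/2\le-\tau^2/(4t)$ yield
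\[
e^{-t/2}\mathcal I_j\lesssim t^{-j-1/2}e^{-\tau^2/(4t)},\qquad|\partial_t(e^{-t/2}\mathcal I_j)|\lesssim(t^{-1}+\tau^2t^{-2})e^{-t/2}\mathcal I_j .
\]
Moreover, $\partial_\tau^k\Lambda$ is a linear combination of the terms $\tau^{2j-k}e^{-t/2}\mathcal I_{j+1}$ with $k/2\le j\le k$. Hence, for $i=0,1$, the functions $\Psi_t(z)=t^{3/2+i}(\partial_t^i\Lambda_1)(t,\sqrt t\,z)$ form a bounded family of even Schwartz functions. The spatial Fourier transform of $\partial_t^iH$ is $t^{-i}M_t(\sqrt t\,|\xi|)$, where
\[
M_t(\rho)=\rho^{-1}\int_0^\infty\Psi_t(z)z\sin(z\rho)\dd z .
\]
The $M_t$ again form a bounded family of even Schwartz functions, and \eqref{eq:H} follows.

The remainder $\Lambda_0=\Lambda-\Lambda_1$ is supported where $t\le2$ or $\tau\ge t/4$. Since $\mathcal I_j\lesssim e^y$, it is $O(e^{-3ct})$ together with its first derivatives, for some $c>0$. Write $t=\tau+t_0$, and use the weights $e^{ct_0}\tau\Lambda_0(\tau+t_0,\tau)$ with the measure $e^{-ct_0}\dd t_0$. The term $e^{-t/2}W(t)$ corresponds to a point mass at $t_0=0$.
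\end{proof}

\subsection{The wave kernel and the nonlinearity for $n\ge4$}

Let $Y$ be a spherical harmonic of degree $\ell$ and put $\nu=\ell+(n-2)/2$. By the formula of Cheeger and Taylor \cite{CT} (see also \cite[Chapter~8]{Tay}), $W(\tau)$ maps $\varphi(r)Y(\omega)$ to
\[
Y(\omega)\int_0^\infty\Bigl(\frac\lambda r\Bigr)^dk_\nu(\mu)\varphi(\lambda)\dd\lambda,\qquad\mu=\frac{r^2+\lambda^2-\tau^2}{2r\lambda}.
\]
Here $k_\nu(\mu)=0$ for $\mu>1$, and
\[
k_\nu(\cos\beta)=\frac1\pi\int_0^\beta\frac{\cos\nu y\dd y}{\sqrt{2(\cos y-\cos\beta)}},\qquad
k_\nu(-\cosh\beta)=\frac{\cos\pi\nu}\pi\int_\beta^\infty\frac{e^{-\nu y}\dd y}{\sqrt{2(\cosh y-\cosh\beta)}},
\]
for $0<\beta<\pi$ and $\beta>0$, respectively. Put $r_-=\min\{r,\lambda\}$, $r_+=\max\{r,\lambda\}$ and
\[
z=\frac{\tau-r_+}{r_-},\qquad K(z)=\mathbf 1_{z>-1}\,(z+1)^{-1/2}|z-1|^{-1/4}\la z\ra^{3/4-d}.
\]
Since $d\ge3/2$, the function $K(z)\la z\ra^{1/4}$ is integrable.

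\begin{lemma}\label{lem:kernel}
Let $n\ge4$. Uniformly in $\ell$ we have $|k_\nu(\mu)|\lesssim\nu^{-1/2}K(z)$. Moreover,
\begin{equation}\label{eq:mean}
\int_0^\infty\Bigl(\frac\lambda r\Bigr)^dk_\nu(\mu)\dd\tau=\frac\lambda{2\nu}\Bigl(\frac\lambda r\Bigr)^{\ell+n-2}\qquad(\lambda<r).
\end{equation}
\end{lemma}

\begin{proof}
In the first formula for $k_\nu$, the amplitude is increasing in $y$, and $\cos y-\cos\beta\gtrsim(\beta-y)\sin\beta$. Split the integral at $\beta-1/\nu$ and apply the second mean value theorem to the lower part. This gives $|k_\nu|\lesssim(\nu\sin\beta)^{-1/2}$. In the second formula, $\cosh y-\cosh\beta\ge(y-\beta)\sinh\beta$ gives $|k_\nu|\lesssim(\nu\sinh\beta)^{-1/2}e^{-\nu\beta}$. Thus
\[
|k_\nu(\mu)|\lesssim\nu^{-1/2}|1-\mu^2|^{-1/4}\la\mu\ra^{-(n-2)/2}.
\]
The condition $\mu<1$ means $z>-1$, and then
\[
1-\mu=(z+1)\frac{\tau+r_+-r_-}{2r_+}\ge\frac{z+1}2\min\{z+1,2\},\qquad|1+\mu|=|z-1|\frac{\tau+r_++r_-}{2r_+}\ge\frac{|z-1|}2 .
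\]
This proves the bound. Letting $\epsilon\to0$ in $\int_0^\infty e^{-\epsilon\tau}W(\tau)\dd\tau=(\epsilon^2-\Delta)^{-1}$ identifies the left side of \eqref{eq:mean} with the Green function of $-\Delta$ on harmonics of degree $\ell$. That Green function is the right side.
\end{proof}

We also need a composition theorem of Kateb \cite{Kat}; see \cite[Section~5.4]{RS} for background. If $q>1$ and $0<s<q+1/2$, then real-valued functions on Euclidean space satisfy
\begin{equation}\label{eq:comp}
\bigl\||\varphi|^q\bigr\|_{H^s}\le C\|\varphi\|_{L^\infty}^{q-1}\|\varphi\|_{H^s}.
\end{equation}
By a partition of unity, the same holds on $\Sp$.

\section{Linear estimates}\label{sec:lin}

For a function $h$ of $t$ and $m\ge1$, put $[h]_m=\max\{\|h\|_{L^m(\R)},\|h\|_{L^\infty(\R)}\}$. This norm is translation invariant and nonincreasing in $m$, and $[|h|^q]_{m/q}=[h]_m^q$. By \eqref{eq:H},
\begin{equation}\label{eq:Hm}
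[\partial_t^i\partial_x^\beta H(\cdot,x)]_m\lesssim\la x\ra^{2/m-n-2i}\qquad(m>1,\ i=0,1).
\end{equation}

\subsection{Two and three dimensions}

In this subsection $[F]_m$ denotes the function $x\mapsto[F(\cdot,x)]_m$.

\begin{proposition}\label{prop:low}
\begin{itemize}
\item[\rm(a)] Let $n=2,3$, $m>1$ and $2/m<a<n$. If $[G]_1\le\la x\ra^{-a}$, then $[L_DG]_m\lesssim\la x\ra^{2/m-a}$.
\item[\rm(b)] Let $n=3$ and $0<\theta<1$. If $[F]_p\le\la x\ra^{-\theta-2}$, then $[L_WF]_p\lesssim\la x\ra^{-\theta}$.
\item[\rm(c)] Let $n=2$, $0<\theta<1/2$, $1/l=1/p+\theta<1$ and $\gamma>2$. If $[F]_l\le\la x\ra^{-\gamma}$, then $[L_WF]_p\lesssim\la x\ra^{-\theta}$.
\end{itemize}
\end{proposition}

\begin{proof}
(a) The operator $W(\tau)$ is convolution with a positive measure of mass $\tau$ supported in $|x|\le\tau$. For a damping weight, Minkowski's inequality gives
\[
[E_wG]_m\lesssim\la x\ra^{-a}\int_0^\infty e^{-c\tau}\tau\la\tau\ra^a\dd\tau .
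\]
By Young's inequality in $t$, $[H*G]_m$ is at most the spatial convolution of $[H]_m$ and $[G]_1$. Now use \eqref{eq:Hm} and \eqref{eq:conv}.

(b) Kirchhoff's formula gives $[L_WF]_p\le(4\pi|x|)^{-1}*[F]_p\lesssim\la x\ra^{-\theta}$.

(c) Let $1/k=1-\theta$, so that $1<k<2$. The kernel $(2\pi)^{-1}(t^2-|x|^2)_+^{-1/2}$ has $L^k_t$ norm $C|x|^{-\theta}$. Convolution with it in $t$ maps $L^l$ to $L^p$ and $L^{1/\theta}$ to $L^\infty$, and $1/\theta\ge l$. Hence $[L_WF]_p\lesssim|x|^{-\theta}*[F]_l\lesssim\la x\ra^{-\theta}$.
\end{proof}

\subsection{Four and more dimensions}

We treat two settings together. In the general setting, $\X=H^s(\Sp)\cap L^\infty(\Sp)$, where $(n-2)/2<s<n/2$. In the radial setting, $\X$ is the subspace of constants. For the rest of this section,
\[
[F]_m(r)=\bigl[\,t\mapsto\|F(t,r\,\cdot)\|_{\X}\bigr]_m .
\]
We write $[F]_m^\circ$ for the same quantity with $L^2(\Sp)$ in place of $\X$, and $\triangle_hF=F(\cdot+h)-F$ for a difference in time.

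Fix $s'<s$ with $s'>\max\{(n-2)/2,\,s-1/2\}$, so that $H^{s'+1/2}(\Sp)$ embeds in $H^s\cap L^\infty$. Let $\mathbf k(\mu)$ be the operator that acts as $k_\nu(\mu)$ on harmonics of degree $\ell$. By Lemma~\ref{lem:kernel},
\begin{equation}\label{eq:rep}
E_wF(t,r\,\cdot)=\int_0^\infty\!\!\int_0^\infty w(\tau)\Bigl(\frac\lambda r\Bigr)^d\mathbf k(\mu)F(t-\tau,\lambda\,\cdot)\dd\tau\dd\lambda,\qquad\|\mathbf k(\mu)\|_{H^{s'}\to\X}\lesssim K(z).
\end{equation}
The sources below may be unbounded at $x=0$, but they are locally integrable because $d+2\le n$. Formula \eqref{eq:rep} extends to them by truncation.

Substitute $\tau=|r-\lambda|+r_-(z+1)$ and apply Minkowski's inequality. We obtain
\begin{equation}\label{eq:W1}
[L_WF]_m(r)\lesssim\int_0^\infty\Bigl(\frac\lambda r\Bigr)^dr_-\,[F]_m(\lambda)\dd\lambda,
\end{equation}
and, for a damping weight,
\begin{equation}\label{eq:W2}
[E_wF]_m(r)\lesssim\int_0^\infty e^{-c|r-\lambda|}\Bigl(\frac\lambda r\Bigr)^d\min\{r_-,r_-^{1/2}\}\,[F]_m(\lambda)\dd\lambda .
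\end{equation}

\begin{proposition}\label{prop:high}
Let $n\ge4$, $d-1<b<d$ and $m>1$.
\begin{itemize}
\item[\rm(a)] If $d-1<\theta<d$ and $[F]_m\le\varpi_{b+2,\theta+2}$, then $[L_WF]_m\lesssim\varpi_{b,\theta}$.
\item[\rm(b)] The same holds for $\theta=d$ if, in addition, for some $0<\eta\le1/4$,
\[
[\triangle_hF]_m^\circ(\lambda)\le\lambda^{-d-2-\eta}\la h/\lambda\ra^\eta\qquad(\lambda\ge1,\ h\in\R).
\]
\item[\rm(c)] Let $m<4$ and $2/m<a<n$. Put $\alpha=a-2/m$ and $\eta=\min\{1/4,\,2/m-1/2\}$. If $[G]_1\le\varpi_{b+2,a}$, then
\[
[L_DG]_m\lesssim\varpi_{b,\alpha},\qquad[\triangle_hL_DG]_m(r)\lesssim r^{-\alpha-\eta}\la h/r\ra^\eta\quad(r\ge1).
\]
\end{itemize}
\end{proposition}

\begin{proof}
(a) The right side of \eqref{eq:W1} is at most
\[
r^{-d}\int_0^r\lambda^{d-1}\varpi_{b,\theta}\dd\lambda+r^{1-d}\int_r^\infty\lambda^{d-2}\varpi_{b,\theta}\dd\lambda .
\]
This is $O(\varpi_{b,\theta}(r))$ because $b,\theta\in(d-1,d)$.

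(b) When $\theta=d$, the preceding bound fails only for the part $1<\lambda<r$, where it gives $r^{-d}\log r$. On this part write
\[
F(t-\tau)=F(t-r)+(\triangle_{-\lambda z}F)(t-r).
\]
By \eqref{eq:mean}, the first term contributes at most
\[
C\int_1^r\lambda\Bigl(\frac\lambda r\Bigr)^{n-2}\lambda^{-d-2}\dd\lambda\lesssim r^{-d},
\]
since $n-2>d$. For the second term, interpolate between $L^2(\Sp)$ and $H^s(\Sp)$. The norm of $\triangle_{-\lambda z}F$ with values in $H^{s'}$ is then $O(\lambda^{-d-2-\eta'}\la z\ra^{\eta'})$, where $\eta'=\eta(1-s'/s)$. So the second term contributes at most
\[
Cr^{-d}\int_1^r\lambda^{-1-\eta'}\dd\lambda\int K(z)\la z\ra^{\eta'}\dd z\lesssim r^{-d}.
\]

(c) By \eqref{eq:W2} and the computation in (a), $[L_{\rm loc}G]_m\lesssim\varpi_{b,a-1/2}$. Since $a-1/2\ge\alpha+\eta$, this suffices for both estimates.

A kernel on $\Sp$ that depends only on $\omega\cdot\omega'$ commutes with the spherical Laplacian. Its operator norm on $\X$ is therefore at most its $L^1$ norm. Since $H$ is radial, Young's inequality in $t$, \eqref{eq:Hm} and \eqref{eq:conv} give, for $|x|=r$,
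\[
[H*G]_m(r)\le\int[H(\cdot,x-y)]_m\,[G]_1(|y|)\dd y\lesssim\la r\ra^{-\alpha}.
\]
Also by \eqref{eq:Hm},
\[
[\triangle_hH(\cdot,x)]_m\lesssim\min\{1,|h|\la x\ra^{-2}\}\la x\ra^{2/m-n}\le|h|^\eta\la x\ra^{2/m-2\eta-n}.
\]
As $2\eta<2/m$, the same argument yields $[\triangle_hH*G]_m\lesssim|h|^\eta\la r\ra^{-\alpha-2\eta}$.
\end{proof}

\subsection{Estimates near the origin}

Proposition~\ref{prop:high} allows a singularity at $x=0$, which large powers would amplify. We control it in two ways.

The first uses Sobolev regularity in $x$. Let $(\zeta_j)_{j\ge1}$ be a smooth radial partition of unity with uniformly bounded derivatives, where $\zeta_j$ is supported in $j-2\le|x|\le j$. Put
\[
S_j^s(F)=j^{-d}\sup_t\|\zeta_jF(t)\|_{H^s(\R^n)} .
\]

\begin{proposition}\label{prop:shell}
In Proposition~\ref{prop:high}{\rm(a)}, if also $S_j^s(F)\le j^{-\theta-2}$ for all $j$, then $S_j^{s+1}(L_WF)\lesssim j^{-\theta}$. In Proposition~\ref{prop:high}{\rm(c)}, if also $S_j^s(G)\le j^{-\alpha}$ for all $j$, then $S_j^{s+1}(L_DG)\lesssim j^{-\alpha}$.
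\end{proposition}

\begin{proof}
Let $\varphi$ be supported in $j-2\le|x|\le j$, with $\|\varphi\|_{H^s}\le1$. The quantity $\|\zeta_i\nabla W(\tau)\varphi\|_{H^s}$ is bounded by the energy estimate, and it vanishes for $\tau<|i-j|-2$.

For $\tau>i+j+\min\{i,j\}$ it also vanishes if $n$ is odd. If $n$ is even, the kernel is then $c_n(\tau^2-|x-y|^2)^{-d}$, and all its $x$-derivatives are $O(\tau^{-d}(\tau-i-j)^{-d})$. The two shells have volumes $O(i^{2d})$ and $O(j^{2d})$, so the quantity is $O\bigl((\min\{i,j\}/(\tau-i-j))^d\bigr)$.

In both cases its integral in $\tau$ is $O(\min\{i,j\})$. Hence
\[
\sup_t\|\zeta_i\nabla L_WF(t)\|_{H^s}\lesssim\sum_j\min\{i,j\}\,j^{d-\theta-2}\lesssim i^{d-\theta}.
\]
Proposition~\ref{prop:high}(a) gives $\|\zeta_iL_WF(t)\|_{L^2}\lesssim i^{d-\theta}$, because $b<n/2$. These two bounds, used on neighbouring shells, prove the first assertion.

For $L_{\rm loc}$, combine the exponential weight with
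\[
\|\zeta_iW(\tau)\varphi\|_{H^{s+1}}\lesssim\la\tau\ra\mathbf 1_{\tau\ge|i-j|-2}.
\]
Finally, every $x$-derivative of $H*G$ is $O(\la x\ra^{-\alpha})$, by \eqref{eq:Hm} and \eqref{eq:conv}.
\end{proof}

The second way is for radial functions. Only incoming waves focus at the origin, and their regularity is measured by $\partial_+=\partial_t+\partial_r$. Derivatives are taken in the sense of distributions on $\R\times(0,\infty)$.

\begin{proposition}\label{prop:radial}
Let $n\ge6$, and consider radial sources.
\begin{itemize}
\item[\rm(a)] Under the hypotheses of Proposition~\ref{prop:high}, we also have $[\partial_+L_WF]_m\lesssim\varpi_{b+1,\theta}$ and $[\partial_+L_DG]_m\lesssim\varpi_{b+1,\alpha}$.
\item[\rm(b)] Proposition~\ref{prop:high} remains true for $d-2<b\le d-1$ under the following additional hypothesis on $F$, or on $G$. We have $\partial_+F=F_++\delta(t)F_0(r)$, where $|F_0|\le\la r\ra^{-n}$ and $F_+$ obeys the weighted bound assumed for $F$ with $b+3$ in place of $b+2$.
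\end{itemize}
\end{proposition}

\begin{proof}
(a) The functions $V=r^dL_WF$ and $U=r^dL_DG$ vanish for $t<0$ and satisfy
\begin{align*}
(\partial_t-\partial_r)\partial_+V&=r^dF-d(d-1)r^{-2}V,\\
(\partial_t-\partial_r+\tfrac12)(\partial_++\tfrac12)U&=r^dG+\bigl(\tfrac14-d(d-1)r^{-2}\bigr)U .
\end{align*}
Integrate along the rays $t+r=\text{const}$ and use Proposition~\ref{prop:high}. Since $b,\theta>d-1$,
\begin{align*}
[\partial_+V]_m(r)&\lesssim\int_r^\infty\lambda^{d-2}\varpi_{b,\theta}\dd\lambda\lesssim r^{d-1}\varpi_{b,\theta}(r),\\
[(\partial_++\tfrac12)U]_m(r)&\lesssim\int_r^\infty e^{-(\lambda-r)/2}\lambda^d\varpi_{b+2,\alpha}\dd\lambda\lesssim r^d\varpi_{b+1,\alpha}(r).
\end{align*}
Both assertions follow.

(b) The bounds for $r\ge1$ and for $H*G$ are unchanged. It remains to show $[E_wF]_m(r)\lesssim r^{-b}$ for $r\le1$, where $w=1$ or $w$ is a damping weight.

Write $k=k_{(n-2)/2}$. By \eqref{eq:mean},
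\[
\int_{-1}^\infty k(\mu)\dd z=\frac1{n-2}\Bigl(\frac\lambda r\Bigr)^{d-1}\qquad(\lambda<r).
\]
As $\lambda/r\to0$ we have $\mu\to-z$, so dominated convergence gives $\int_{-\infty}^1k(\mu)\dd\mu=0$. The primitive $\tilde k(\mu)=-\int_\mu^\infty k$ therefore satisfies
\[
|\tilde k(\mu)|\lesssim\mathbf 1_{z>-1}\la z\ra^{1-d}.
\]
The right side is integrable in $z$, because $n\ge6$.

Insert the partition $1=\chi(\lambda/4r)+(1-\chi(\lambda/4r))$ in \eqref{eq:rep}. As in \eqref{eq:W1}, the first part is bounded by $Cr^{-d}\int_0^{4r}\lambda^{d-1-b}\dd\lambda\lesssim r^{-b}$.

In the second part $\lambda\ge2r$. A direct computation gives
\[
k(\mu)=-J\,(\partial_\tau-\partial_\lambda)\tilde k(\mu),\qquad J=\frac{2r\lambda^2}{(\tau+\lambda)^2-r^2}\lesssim r,\qquad(\partial_\tau-\partial_\lambda)J=-\frac{2J}\lambda .
\]
We integrate by parts. There is no boundary term at $\tau=0$, since $\tilde k(\mu)=0$ for $\tau<\lambda-r$. Also,
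\[
(\partial_\tau-\partial_\lambda)\{F(t-\tau,\lambda)\}=-(\partial_+F)(t-\tau,\lambda).
\]
All terms except the one containing $F_0$ are bounded by
\[
Cr^{2-d}\int_{2r}^\infty w^*(\lambda)\lambda^d\bigl([F_+]_m+(1+\lambda^{-1})[F]_m\bigr)\dd\lambda,
\]
where $w^*=1$ if $w=1$, and $w^*=e^{-c\lambda}$ otherwise. The part $\lambda\le1$ is $O(r^{-b})$, because $b>d-2$. The part $\lambda\ge1$ is $O(r^{2-d})$; for $w=1$ this uses $\theta>d-1$.

The remaining term is bounded pointwise by
\[
Cr^{1-d}\int_0^\infty\Bigl\la\frac{t-\lambda}r\Bigr\ra^{1-d}\lambda^d|F_0(\lambda)|\dd\lambda .
\]
Its norms in $L^1_t$ and $L^\infty_t$ are $O(r^{2-d})$. Since $r^{2-d}\le r^{-b}$, the proof is complete.
\end{proof}

\section{Global existence for Nakao's problem}\label{sec:GE}

We construct a fixed point of the map \eqref{eq:T}. This map preserves the support condition $|x|\le t+R_0$, which we add to the definition of the solution sets when the data have compact support.

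The uniqueness assertion is standard. The operators $W(t)$ and $D(t)$ have propagation speed one and norm at most $t$ on $L^2$. Gronwall's inequality on backward cones then applies to the difference of two locally bounded solutions.

\subsection{Proof of Theorem~\ref{thm:GE} for $n=2,3$}

Take $\theta<\theta_*$ close to $\theta_*$. Let $1/l=1/p+\theta$ if $n=2$, and $l=p$ if $n=3$. Put
\[
m=ql,\qquad a=\theta p<n,\qquad\alpha=a-\frac2m .
\]
By \eqref{eq:equiv},
\[
q\alpha=\theta(pq-2)-\frac2p>2\quad(n=2),\qquad q\alpha=\theta pq-\frac2p>\theta+2\quad(n=3).
\]
Use the norm
\[
\|(u,v)\|=\sup_x\la x\ra^\alpha[u]_m+\sup_x\la x\ra^\theta[v]_p .
\]
If $\|(u,v)\|\le\varrho$, then $[|v|^p]_1\le\varrho^p\la x\ra^{-a}$ and $[|u|^q]_l\le\varrho^q\la x\ra^{-q\alpha}$. Proposition~\ref{prop:low} gives
\[
\|\mathcal T(u,v)\|\le C(\Nz+\varrho^p+\varrho^q).
\]
By the mean value theorem and H\"older's inequality in $t$, the same estimates show that $\mathcal T$ has Lipschitz constant $C(\varrho^{p-1}+\varrho^{q-1})$ on this ball. For $\varrho=2C\Nz$ and small $\Nz$, it is a contraction of the ball into itself.\qed

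\subsection{Proof of Theorem~\ref{thm:GE} for $n\ge4$}

In case (I) we use the general setting, with $(n-2)/2<s<\min\{p+1/2,\,q+1/2,\,n/2\}$. In case (II) we use the radial setting.

\medskip\noindent\emph{Step 1: auxiliary exponents.}
We choose $(p_1,q_1)\notin\B_n$ with $1<p_1\le p$ and $1<q_1\le q$ such that
\begin{equation}\label{eq:aux}
m:=p_1q_1<\min\Bigl\{4,\ 1+\frac4{d-1}\Bigr\},\qquad\text{and in case (I)}\quad\max\{p_1,q_1\}<\frac{d+2}{d-1}.
\end{equation}
In case (II), take $(p_1,q_1)=(p,q)$.

Consider case (I) with $n\le9$. Then $1+4/d<4$ and $1+4/d\le(d+2)/(d-1)$, so \eqref{eq:pq} shows that \eqref{eq:aux} holds on and near the critical curve. If $(p,q)$ is on the curve, keep it. Otherwise move along the segment towards $(1,1)$ and stop just before reaching the curve.

In case (I) with $n\ge10$ we have $p,q>2$. Take $p_1=q_1$ slightly larger than the root $p_0>1$ of $p_0(p_0-1)=2/d$. This is admissible because $p_0<1+2/d$ and $p_0^2<1+4/d$.

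We call the situation \emph{critical} if $(p_1,q_1)$ lies on the curve. In that case $(p_1,q_1)=(p,q)$ and $dp<n$.

Next choose $\theta$ and $a$ so that, with $\alpha=a-2/m$,
\begin{equation}\label{eq:par}
d-1<\theta\le d,\qquad a<n,\qquad a\le\theta p_1,\qquad q_1\alpha=q_1a-\frac2{p_1}\ge\theta+2,
\end{equation}
and $\theta=d$ only in the critical case. The following choices work, by \eqref{eq:equiv}.
\begin{itemize}
\item In the critical case, take $\theta=d$ and $a=dp$.
\item In the other cases with $dp_1\le n$, take $\theta$ slightly below $d$ and $a=\theta p_1$.
\item If $dp_1>n$, take $\theta$ slightly above $\max\{d-1,n/p_1\}$ and $a$ slightly below $n$. Here we also use $nq_1-2/p_1>n-1\ge d+1$.
\end{itemize}

Finally, let $b_*=d-1$ in case (I) and $b_*=d-2$ in case (II). We need $b_1,b_2$ with
\begin{equation}\label{eq:b}
b_*<b_1,b_2<d,\qquad\max\{b_1,b_2\}>d-1,\qquad q_1b_1\le b_2+2,\qquad p_1b_2\le b_1+2 .
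\end{equation}
By symmetry, suppose $q_1\ge p_1$. Condition \eqref{eq:aux} gives $q_1b_*<d+2$ and $b_*(m-1)\le(d-1)(m-1)<4$. Take $b_2<d$ slightly larger than $\max\{d-1,\,q_1b_*-2\}$. Then $b_2(m-1)<2+2q_1$, since
\[
(d-1)(m-1)<4,\qquad(q_1b_*-2)(m-1)<4q_1-2(m-1)<2+2q_1 .
\]
Hence $p_1b_2-2<(b_2+2)/q_1$. Since $m-1\ge(p_1-1)(q_1+1)$, we also get $p_1b_2-2<b_2$. Any $b_1$ slightly larger than $\max\{b_*,\,p_1b_2-2\}$ now satisfies \eqref{eq:b}.

\medskip\noindent\emph{Step 2: an invariant set.}
Let $\eta$ be as in Proposition~\ref{prop:high}(c). Fix $\theta'\in(d-1,\theta)$ with $\theta-\theta'<2/m$. For $\varrho\le1$, let $\mathcal K$ be the set of pairs $(u,v)$, radial in case (II), with the following properties.
\begin{itemize}
\item[(K1)] $[u]_m\le\varrho\,\varpi_{b_1,\alpha}$ and $[v]_{p_1}\le\varrho\,\varpi_{b_2,\theta}$.
\item[(K2)] In the critical case, $[\triangle_hu]_m(r)\le\varrho\,r^{-\alpha-\eta}\la h/r\ra^\eta$ for $r\ge1$ and $h\in\R$.
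\item[(K3)] In case (I), $|u|\le\varrho\la x\ra^{-\alpha}$, $|v|\le\varrho\la x\ra^{-\theta}$, $S_j^s(u)\le\varrho j^{-\alpha}$ and $S_j^s(v)\le\varrho j^{-\theta'}$.
\item[(K4)] In case (II), $[\partial_+(v-\psi)]_p\le\varrho\,\varpi_{b_2+1,\theta}$ if $b_1\le d-1$, and $[\partial_+(u-\phi)]_m\le\varrho\,\varpi_{b_1+1,\alpha}$ if $b_2\le d-1$.
\end{itemize}
Let $(u,v)\in\mathcal K$, and put
\[
F=g+|u|^q,\qquad G=f+|v|^p,\qquad M=\Nz+\varrho^p+\varrho^q .
\]
We show that $\mathcal T(u,v)$ satisfies (K1)--(K4) with $CM$ in place of $\varrho$. The terms $\phi,\psi,f,g$ obey all the required bounds with constant $C\Nz$.

We have $\||u|^q\|_\X\lesssim\varrho^{q-q_1}\|u\|_\X^{q_1}$, and similarly for $v$. This is trivial in case (II), and follows from \eqref{eq:comp} and (K3) in case (I). By (K1), \eqref{eq:par} and \eqref{eq:b},
\[
[F]_{p_1}\lesssim M\varpi_{b_2+2,\theta+2},\qquad[G]_1\lesssim M\varpi_{b_1+2,a}.
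\]
In the critical case $q\alpha=d+2$. The mean value theorem, H\"older's inequality and (K2) then give
\[
[\triangle_hF]_p^\circ(\lambda)\lesssim M\lambda^{-d-2-\eta}\la h/\lambda\ra^\eta\qquad(\lambda\ge1).
\]

Suppose $b_1\le d-1$. By (K4), $v$ is absolutely continuous on almost every outgoing ray in $t\ge0$, with initial value $v_0$. So $\partial_+G=G_++\delta(t)(f(0)+|v_0|^p)$, and H\"older's inequality gives $[G_+]_1\lesssim M\varpi_{b_1+3,a}$. If $b_2\le d-1$, the same argument applies to $F$.

Propositions~\ref{prop:high} and~\ref{prop:radial}(b) now give (K1) and (K2). Proposition~\ref{prop:radial}(a) gives (K4), since the component differentiated in (K4) has $b_i>d-1$.

In case (I), apply \eqref{eq:comp} after multiplying $u$ and $v$ by a cutoff equal to $1$ on the support of $\zeta_j$. Since $q\alpha\ge\theta'+2$ and $(p-1)\theta+\theta'\ge\alpha$, (K3) yields
\[
S_j^s(F)\lesssim Mj^{-\theta'-2},\qquad S_j^s(G)\lesssim Mj^{-\alpha}.
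\]
Proposition~\ref{prop:shell}, with $\theta'$ in place of $\theta$, gives the last two bounds of (K3), even with $s+1$ in place of $s$. The pointwise bounds follow from (K1) for $|x|\ge1$. For $|x|\le1$ they follow from Sobolev's embedding, as $s+1>n/2$.

Thus, for $\varrho=2C\Nz$ and small $\Nz$, the set $\mathcal K$ contains $(\phi,\psi)$ and $\mathcal T(\mathcal K)\subset\mathcal K$.

\medskip\noindent\emph{Step 3: the fixed point.}
Give pairs of functions the topology of $L^1_{\rm loc}([0,\infty)\times(\R^n\setminus\{0\}))$. The set $\mathcal K$ is convex, and it is closed by lower semicontinuity of the norms.

Let $\mathcal T_\epsilon$ be the map obtained by multiplying $F$ and $G$ by $\mathbf 1_{|x|>\epsilon}$. The truncated sources are uniformly bounded on $\mathcal K$, so they depend continuously on $(u,v)$ in $L^2_{\rm loc}$. The operators $L_W$ and $L_D$ map $L^2_{\rm loc}$ continuously into $H^1_{\rm loc}$. Hence $\mathcal T_\epsilon$ is continuous on $\mathcal K$ and has precompact image.

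By \eqref{eq:W1}, \eqref{eq:W2} and \eqref{eq:Hm}, the difference $\mathcal T-\mathcal T_\epsilon$ is $O(\epsilon^{d-b_1}+\epsilon^{d-b_2})$, uniformly on $\mathcal K$ and locally uniformly in $x\ne0$. So $\mathcal T$ is also continuous with precompact image. The Schauder--Tychonoff theorem gives a fixed point.

Since $b_i+2<n$, both nonlinearities are locally integrable across $x=0$. The fixed point is therefore a global weak solution. In case (I) it is bounded by $\varrho$.\qed

\section{Blow-up}\label{sec:BU}

Suppose that $(u,v)$ is a global weak solution under the hypotheses of Theorem~\ref{thm:BU}, with $R_0\ge1$. We play lower bounds coming from wave propagation against an upper bound from a parabolic test function. This is the strategy of \cite{GK2} for $n=3$; the test function estimates follow \cite{Zh,Wak,ISW}. In two dimensions a single logarithmic gain does not suffice, and we iterate it by Lemma~\ref{lem:growth}.

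Let $\Psi_R=\{\chi(t/R^2)\chi(|x|/R)\}^N$ with $N\ge2\max\{p',q'\}$, and put
\[
A(R)=\iint|v|^p\Psi_R\dd x\dd t,\qquad B(R)=\iint|u|^q\Psi_R\dd x\dd t .
\]
Let $A^*(R)$ and $B^*(R)$ be the same integrals restricted to $R/2\le\max\{\sqrt t,|x|\}\le R$. Since $\int v_1\dd x>0$, the function $v$ does not vanish identically.

\begin{lemma}\label{lem:test}
For $R\ge2R_0$,
\begin{gather}
A(R)\lesssim R^{(n-\sigma)(1-1/(pq))}A^*(R)^{1/(pq)},\qquad A(R)\lesssim R^{n-\sigma},\label{eq:up}\\
B(R)\gtrsim R^{n+2-nq}A(R)^q,\qquad B(R)\gtrsim\int_{2R_0}^R\rho^{n+2-nq}A(\rho)^q\frac{\dd\rho}\rho .\label{eq:BA}
\end{gather}
Moreover, $B$ has at most polynomial growth.
\end{lemma}

\begin{proof}
Testing the two equations with $\Psi_R$ gives
\begin{align*}
A(R)+\int(u_0+u_1)\dd x&=\iint u\,(\partial_t^2-\Delta-\partial_t)\Psi_R\dd x\dd t,\\
B(R)+\int v_1\dd x&=\iint v\,(\partial_t^2-\Delta)\Psi_R\dd x\dd t .
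\end{align*}
These derivatives of $\Psi_R$ are $O(R^{-2}\Psi_R^{1-2/N})$ and are supported in the region that defines $A^*$ and $B^*$. By the sign conditions and H\"older's inequality,
\[
A(R)\lesssim R^{n-(n+2)/q}B^*(R)^{1/q},\qquad B(R)\lesssim R^{n-(n+2)/p}A^*(R)^{1/p}.
\]
Since $A^*\le A$ and $B^*\le B$, we obtain \eqref{eq:up}, the first part of \eqref{eq:BA}, and the growth bound for $B$. Finally, $\Psi_\rho$ increases with $\rho$, so Fubini's theorem gives $\int_0^RB^*(\rho)\dd\rho/\rho\le(\log2)B(R)$. This yields the second part of \eqref{eq:BA}.
\end{proof}

\begin{lemma}\label{lem:lower}
Let $n=2,3$. There is $\tau_0\ge16R_0^2$ such that, for $R\ge2\tau_0$,
\begin{equation}\label{eq:AB}
A(R)\gtrsim\int_{\tau_0}^{R/2}\tau^{-dp}\bigl(1+B(\sqrt\tau/2)\bigr)^p\int_\tau^{R/2}r^{n-1-dp}\dd r\dd\tau .
\end{equation}
\end{lemma}

\begin{proof}
The kernel $\mathcal G(T,|x|)$ of $\int_0^TW(t)\dd t$ vanishes for $|x|>T$. For $|x|<T$ it equals $(4\pi|x|)^{-1}$ if $n=3$, and $(2\pi)^{-1}\operatorname{arccosh}(T/|x|)$ if $n=2$. By Duhamel's formula, for almost every $x$,
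\[
\int_0^Tv(t,x)\dd t=W(T)v_0(x)+\int\mathcal G(T,|x-y|)v_1(y)\dd y+\iint\mathcal G(T-t,|x-y|)|u(t,y)|^q\dd y\dd t .
\]
Take $T=|x|+\tau$ with $\tau_0\le\tau\le|x|$. Then $\mathcal G(T,|x|)\simeq|x|^{-d}\tau^{1-d}$, and the first term is $O(|x|^{-d}\tau^{-d})$. For $|y|\le R_0$ we have $\mathcal G(T,|x-y|)=\mathcal G(T,|x|)(1+O(1/\tau))$.

On the support of $\Psi_{\sqrt\tau/2}$ we have $t+|y|\le\tau/2$, so the kernel in the last term is $\gtrsim|x|^{-d}\tau^{1-d}$ there. Elsewhere it is nonnegative. Using $\int v_1\dd x>0$ and the support of $v$, we find for large $\tau_0$ that
\[
\frac1{\tau+R_0}\int_{|x|-R_0}^{|x|+\tau}|v(t,x)|\dd t\gtrsim|x|^{-d}\tau^{-d}\bigl(1+B(\sqrt\tau/2)\bigr).
\]
Hardy's inequality now gives
\[
\int_0^{2|x|}|v(t,x)|^p\dd t\gtrsim|x|^{-dp}\int_{\tau_0}^{|x|}\tau^{-dp}\bigl(1+B(\sqrt\tau/2)\bigr)^p\dd\tau .
\]
Integrate over $\tau_0\le|x|\le R/2$, noting that $\Psi_R=1$ on the region involved.
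\end{proof}

\begin{lemma}\label{lem:growth}
Let $k>2$ and $c,c_1>0$. No measurable function $Y\ge c$ of at most polynomial growth can satisfy
\[
Y(R)\ge c\int_{R_1}^{R/4}Y(c_1\sqrt\tau)^k\frac{\dd\tau}\tau\qquad\text{for all large }R .
\]
\end{lemma}

\begin{proof}
The right side $Z(R)$ is nondecreasing and tends to infinity. Fix $2<k'<k$. Restrict the integral defining $Z(R^{k'})$ to $\tau\ge(R/c_1)^2$, where $Y(c_1\sqrt\tau)\ge Z(R)$. For large $R$ this gives $Z(R^{k'})\ge Z(R)^k$. So $\log Z(R)/\log R$ is multiplied by at least $k/k'>1$ each time $R$ is replaced by $R^{k'}$. This contradicts the polynomial bound on $Y\ge Z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:BU}]
\emph{Case 1: $\sigma\ge n$.} By \eqref{eq:up}, $v\in L^p$, so $A^*(R)\to0$. Then \eqref{eq:up} gives $A(R)\to0$, and hence $v=0$, a contradiction. From now on $\sigma<n$.

\medskip\noindent\emph{Case 2: $n\ge3$ and $dp<\sigma$.} We use the lower bound of Yordanov and Zhang \cite{YZ}. Let $\Phi(x)=\int_{\Sp}e^{\epsilon x\cdot\omega}\dd\omega$, with $\epsilon>0$ so small that $\int(v_1+\epsilon v_0)\Phi\dd x>0$. The function $V(t)=\int v\Phi\dd x$ satisfies $V''-\epsilon^2V\ge0$, so $V(t)\gtrsim e^{\epsilon t}$ for large $t$. Since $\Phi\lesssim\la x\ra^{-d}e^{\epsilon|x|}$, H\"older's inequality on $|x|\le t+R_0$ gives
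\[
\int|v(t,x)|^p\dd x\gtrsim t^{n-1-dp}.
\]
Integrating over $R/8\le t\le R/4$, we get $A(R)\gtrsim R^{n-dp}$. This contradicts \eqref{eq:up}.

\medskip
The remaining pairs in $\B_n$ have $n=2$, or $n=3$ and $\sigma=p<3$. For these, $\sigma<3$ implies $pq>2$. It therefore suffices to produce a function $Y$ as in Lemma~\ref{lem:growth} with $k=pq$.

\medskip\noindent\emph{Case 3: $n=2$ and $p\ge2$, or $n=3$ and $\sigma=p<3$.} Here $\theta_*=\min\{d,n/p\}$. For $\tau\le R/4$,
\[
\int_\tau^{R/2}r^{n-1-dp}\dd r\gtrsim R^{n-\theta_*p}\,\tau^{(\theta_*-d)p}.
\]
To see this, integrate over $[R/4,R/2]$ if $\theta_*=d$, and over $[\tau,2\tau]$ otherwise.

Put $Y(R)=R^{\theta_*p-n}A(R)$. Then $B(\rho)\gtrsim\rho^{n+2-\theta_*pq}Y(\rho)^q$ by \eqref{eq:BA}, and \eqref{eq:AB} gives
\[
Y(R)\gtrsim1+\int_{\tau_0}^{R/4}\tau^{\gamma}\,Y(\sqrt\tau/2)^{pq}\frac{\dd\tau}\tau,\qquad\gamma=\frac p2\Bigl(4-n+2\theta_*+\frac2p-\theta_*pq\Bigr).
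\]
By \eqref{eq:equiv}, $\gamma\ge0$ for $n=2$, and $\gamma=0$ for $n=3$. Lemma~\ref{lem:growth} gives a contradiction.

\medskip\noindent\emph{Case 4: $n=2$ and $p<2$.} Now $q\le q_2(p)$ means $(p-1)q\le4$. Put $Y=1+B$, which is nondecreasing. Restricting \eqref{eq:AB} to $R/8\le\tau\le R/4$ gives
\[
A(R)\gtrsim R^{3-p}\,Y(\sqrt R/6)^p .
\]
The second inequality in \eqref{eq:BA} then yields, for some $R_1$,
\[
Y(R)\gtrsim\int_{R_1}^R\rho^{4-(p-1)q}\,Y(\sqrt\rho/6)^{pq}\frac{\dd\rho}\rho .
\]
The power of $\rho$ is nonnegative, so Lemma~\ref{lem:growth} applies once more.
\end{proof}

\end{document}
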